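\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Search}{\textsc{Search}}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{Problem}{Open Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Nearest-neighbor search in vantage-point trees\\ takes logarithmic time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the standard depth-first search in a vantage-point tree with median thresholds finds the $k$ nearest neighbors of a random query with $\log_2 n+O(k)$ distance evaluations on average. The $n$ data points and the query are drawn from any bounded density with bounded support in $(\R^d,\|\cdot\|)$, where $d\geq2$ is fixed and the norm is arbitrary. The vantage points may be chosen by an adversary who sees the data. The proof rests on a deterministic inequality, valid in every vantage-point tree: for each $0\le s<d$, the $s$th powers of the diameters of the cells at depth $h$ add up to $O(2^{h(1-s/d)})$. We also deduce that the set-valued recursion along a random branch of the median tree is ergodic, and we obtain polylogarithmic search bounds for arbitrary data of polynomial spread.
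\end{abstract}

\noindent\textbf{Keywords:} vantage-point tree, nearest-neighbor search, Besicovitch covering lemma, random tree, set-valued Markov chain

\noindent\textbf{Mathematics Subject Classification:} 68P10, 68W40, 60C05, 60J05

\section{Introduction}\label{sec:intro}

Fix a metric space and write $B_r(x)$ for its closed ball with center $x$ and radius $r$. A \emph{vantage-point tree} (vp tree) of a finite set $\sX$ is a rooted binary tree with the following structure.
\begin{itemize}
\item Every vertex $v$ carries a point $x_v\in\sX$, its \emph{vantage point}, and a number $r_v\geq0$, its \emph{threshold}. Each point of $\sX$ is carried by exactly one vertex.
\item The points in the left subtree of $v$ lie in $B_{r_v}(x_v)$, and the points in the right subtree lie outside this ball.
\end{itemize}
The tree is \emph{balanced} if the sizes of the two subtrees of every vertex differ by at most one. This is the usual construction, in which $r_v$ is a median of the distances from $x_v$ to the points below it.

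Uhlmann~\cite{Uhlmann} and Yianilos~\cite{Yianilos} devised these trees to answer nearest-neighbor queries, and a logarithmic query time is commonly taken for granted. For example, the running time stated for Barnes--Hut t-SNE~\cite{vdM} relies on it. The logarithmic bound in~\cite{Yianilos}, however, is obtained in a limit where the search radius is taken sufficiently small. We know of no proof for the exact search, even for uniform points in a square.

The difficulty is the shape of the \emph{cells}, the regions of space that correspond to subtrees. A cell is an intersection of balls and complements of balls. It can be thin, non-convex and disconnected, and nothing in the construction is designed to prevent this. Shape matters: the logarithmic estimate of Friedman, Bentley and Finkel~\cite{FBF} for kd-trees treats the cells as nearly cubical, while in random planar kd-trees, whose cells are elongated, the expected search time grows like a power of $n$~\cite{CDZ}.

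The probabilistic study of vp cells in a normed space $(\R^d,\|\cdot\|)$ was begun by Bohun~\cite{Bohun} and by Dong, Marynych and Molchanov~\cite{DMM}. They take thresholds that decrease exponentially with the depth and follow the leftmost path, along which the cells are convex. It is shown in~\cite{DMM} that these cells, once rescaled, form a recurrent Harris chain. A search also enters right subtrees, so its analysis requires control of all branches.

In this paper we obtain such control for every choice of vantage points and thresholds, and use it to determine the cost of the search. Our main result is that, for an independent sample of size $n$ from a bounded density with bounded support, every balanced vp tree finds the $k$ nearest neighbors of a random query with
\[
\log_2 n+O(k)
\]
distance evaluations on average. The first descent through the tree already costs $\log_2n-O(1)$. Thus, for fixed $k$, all the backtracking together has bounded expected cost. The dimension is fixed throughout; when it grows with $n$, metric trees obey polynomial lower bounds~\cite{Pestov}.

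Logarithmic guarantees are known for other structures, in which good geometry is enforced by design; see~\cite{AMNSW,AF,KR} and, for cover trees,~\cite{BKL,EK}. Recent bounds for kd-trees with median splits are given in~\cite{BD}. The closest precedent for our method is the work of Dickerson, Duncan and Goodrich~\cite{DDG}, who prove a polylogarithmic packing bound for kd-trees that are always cut across the longest side. Proposition~\ref{prop:packing} below plays the same role for vp trees and needs no condition on the cuts. Its geometric ingredient is a variant of the Besicovitch covering lemma~\cite{Besicovitch,FL}. In Section~\ref{sec:recursion} we borrow from~\cite{DMM} the idea of regeneration at the unit ball.

Section~\ref{sec:results} describes the search and states the two principal results: Theorem~\ref{thm:search} on its cost and Theorem~\ref{thm:diam} on the diameters of cells. They are proved in Sections~\ref{sec:proof-search} and~\ref{sec:proof-diam}, respectively. Section~\ref{sec:recursion} treats the set-valued recursion of the median tree, and Section~\ref{sec:worst} gives bounds for arbitrary data.

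\section{Cells and search cost of vp trees}\label{sec:results}

From now on the space is $\R^d$ with an arbitrary norm $\|\cdot\|$, and $B_r:=B_r(0)$. We scale the Lebesgue measure $\lambda$ so that $\lambda(B_r)=r^d$. By comparing volumes, a subset of a ball of radius $R$ whose points are at mutual distances greater than $\rho$ has at most
\begin{equation}\label{eq:net}
(1+2R/\rho)^d
\end{equation}
elements. Hence any subset of such a ball is covered by that many balls of radius $\rho$ centered in the subset.

Let $K\subset\R^d$ be bounded and let $T$ be a vp tree of a finite set $\sX\subset K$. We write $|v|$ for the depth of a vertex $v$, the root having depth $0$, and $\sX_v$ for the set of points in the subtree rooted at $v$, including $x_v$. The cell of the root is $K$. If $v$ has cell $I_v$, then its left and right children have cells
\[
I_v\cap B_{r_v}(x_v)\qquad\text{and}\qquad I_v\setminus B_{r_v}(x_v).
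\]
Put $D_v:=\diam I_v$. Since $\sX_v\subset I_v$, we have
\begin{equation}\label{eq:basic}
r_v<D_v\ \text{ if $v$ has a right child},\qquad
D_w\leq 2r_v\ \text{ if $w$ is in the left subtree of $v$}.
\end{equation}

Given a query $q\in\R^d$ and $1\leq k\leq\#\sX$, the search keeps the $k$ closest points seen so far. It also keeps the $k$th smallest distance $\sigma$ computed so far, with $\sigma=\infty$ until $k$ points have been seen. The \emph{near} child of $v$ is the left one if $q\in B_{r_v}(x_v)$ and the right one otherwise. The other child is the \emph{far} one. The procedure $\Search(v)$, first called at the root, has three steps.
\begin{enumerate}
\item \emph{Visit} $v$: compute $\|q-x_v\|$ and update $\sigma$.
\item Call $\Search$ on the near child, if it exists.
\item \emph{Test} whether $\big|\|q-x_v\|-r_v\big|\leq\sigma$, using the present value of $\sigma$. If so, call $\Search$ on the far child, if it exists.
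\end{enumerate}
This is the search used in practice; see, for instance,~\cite{vdM}. Its \emph{cost} is the number of visited vertices. We denote by $\sigma_v$ the value of $\sigma$ in the test at $v$, and call $v$ \emph{branching} if both of its children are visited.

\begin{proposition}\label{prop:correct}
When $\Search(v)$ returns, $\sigma$ is at most the $k$th smallest distance from $q$ to the points of $\sX\cap I_v$. In particular, the search finds $k$ nearest neighbors of $q$.
\end{proposition}
\begin{proof}
The cells of two vertices are disjoint unless one vertex is an ancestor of the other. So a point of $\sX\cap I_v$ belongs to $\sX_v$ or is carried by an ancestor of $v$. When $\Search(v)$ returns, it has therefore been visited or lies in a subtree skipped in Step~3. By the triangle inequality, skipped points are farther from $q$ than the value of $\sigma$ in that test, and $\sigma$ never increases. Thus every point of $\sX\cap I_v$ within distance $\sigma$ of $q$ has been visited.
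\end{proof}

If the data are sampled from a density, the distances from any one point to the others are almost surely distinct. Any rule for choosing vantage points then yields a balanced tree.

\begin{theorem}\label{thm:search}
Let $d\geq2$, and let $U_1,\dots,U_n,Q$ be independent points with a common bounded density $f$ that vanishes outside a compact set $K$. Let $T$ be any balanced vp tree of $\{U_1,\dots,U_n\}$, chosen measurably so that the data and the tree are jointly independent of $Q$. For $1\leq k\leq n$, let $N_{n,k}$ be the cost of the search for the $k$ nearest neighbors of $Q$. Then
\begin{equation}\label{eq:tail}
\P\{N_{n,k}>\log_2n+ky\}\leq Cy^{-1-1/(4d)},\qquad y>0,
\end{equation}
and
\[
\max\big(k,\lfloor\log_2(n+1)\rfloor\big)\leq\E N_{n,k}\leq\log_2n+Ck.
\]
The constant $C$ depends only on $d$ and $\|f\|_\infty(\diam K)^d$.
\end{theorem}

No lower bound on $f$ and no regularity of $K$ are assumed. The geometric input is the following result, in which neither randomness nor balance plays any part.

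\begin{theorem}\label{thm:diam}
Let $d\geq1$ and $0\leq s<d$. Every vp tree of a finite subset of a bounded set $K\subset\R^d$ satisfies
\[
\sum_{|v|=h}D_v^s\leq C(d,s)\,(\diam K)^s\,2^{h(1-s/d)},\qquad h\geq0.
\]
\end{theorem}

\begin{remark}
The order in $h$ is the best possible. If $2^h$ cells have equal volume, each has diameter at least $(2^{-h}\lambda(K))^{1/d}$. Theorem~\ref{thm:diam} says that, on average, the cells of any vp tree are no larger in order than those of a regular grid. It applies in particular to the trees of~\cite{Bohun,DMM}.
\end{remark}

\begin{remark}
Some implementations store extra distance bounds, which allow further subtrees to be skipped when all their points are farther than $\sigma$. Such points never change $\sigma$, so the upper bounds of Theorem~\ref{thm:search} remain valid.
\end{remark}

\section{Proof of Theorem~\ref{thm:diam}}\label{sec:proof-diam}

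We first show that only polynomially many large cells of a given depth can approach a given point. We then use this to bound the diameters at one depth by the diameters at much smaller depths.

For $q\in\R^d$ and $\delta>0$, let $T(q,\delta)$ be the set of vertices that can be reached from the root if one may pass to the left child of $v$ only when $\|q-x_v\|\leq r_v+\delta$, and to the right child only when $\|q-x_v\|\geq r_v-\delta$. By the triangle inequality,
\begin{equation}\label{eq:meets}
I_v\cap B_\delta(q)\neq\varnothing\quad\Longrightarrow\quad v\in T(q,\delta).
\end{equation}
A \emph{fork} of $T(q,\delta)$ is a vertex with two children in $T(q,\delta)$. If $v$ is a fork, then $q$ belongs to the shell
\[
\Sigma_v(\delta):=\big\{y\in\R^d:\big|\|y-x_v\|-r_v\big|\leq\delta\big\}.
\]
For any vertex $v$ with two children, \eqref{eq:basic} gives
\begin{equation}\label{eq:shell}
\lambda(\Sigma_v(\delta))\leq 2d\,\delta\,(D_v+\delta)^{d-1}.
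\end{equation}
Throughout the paper, $A:=21^d+8\cdot9^d$.

\begin{lemma}\label{lem:bes}
Let $q,y_1,\dots,y_a\in\R^d$, $\delta>0$ and $s_1,\dots,s_a\geq\delta/2$. Suppose that $\big|\|y_i-q\|-s_i\big|\leq\delta$ for all $i$, and that
\[
\|y_j-y_i\|>s_i\quad\text{and}\quad s_j\leq4s_i\qquad\text{for all } i<j.
\]
Then $a\leq A$.
\end{lemma}
\begin{proof}
Take $q=0$ and put $t_i:=\|y_i\|$. The points with $s_i\leq4\delta$ lie in $B_{5\delta}$ at mutual distances greater than $\delta/2$, so there are at most $21^d$ of them.

The other points satisfy $3\delta<t_i\leq 5s_i/4$. By \eqref{eq:net} they can be split into at most $9^d$ groups such that, within a group, the unit vectors $y_i/t_i$ are at distance at most $1/2$ from each other. For $i<j$ in the same group,
\[
s_i<\|y_j-y_i\|\leq|t_j-t_i|+\tfrac12\min(t_i,t_j).
\]
If $t_j\leq t_i$, the right-hand side is $t_i-t_j/2<s_i+\delta-3\delta/2$, which is impossible. Hence $t_j>t_i$, and the same inequality yields $t_j>s_i+t_i/2\geq1.3\,t_i$. On the other hand, $t_j\leq5s_j/4\leq5s_i\leq20t_i/3$, because $s_i>4\delta$ implies $t_i\geq 3s_i/4$. As $1.3^8>20/3$, a group has at most $8$ members.
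\end{proof}

\begin{proposition}\label{prop:packing}
Let $0\leq g\leq h$ and $L\geq1$ be integers. Suppose that every fork of $T(q,\delta)$ of depth less than $h$ has depth at least $g$ and threshold less than $2^L\delta$. Then
\[
\#\{v\in T(q,\delta):|v|=h,\ D_v\geq\delta\}\leq\big(1+(h-g)(L+1)\big)^A.
\]
\end{proposition}
\begin{proof}
We assign a short code to each vertex $v$ being counted. Let $v_0,\dots,v_h=v$ be the path from the root, and put $s_i:=r_{v_i}$. An index $i<h$ is a \emph{left turn} or a \emph{right turn} if $v_i$ is a fork and $v_{i+1}$ is its left or right child, respectively. A right turn $i$ is \emph{marked} if $s_i\geq\delta/2$ and $s_j\leq4s_i$ for all right turns $j>i$. After a right turn $i$, all later vantage points on the path lie outside $B_{s_i}(x_{v_i})$. So Lemma~\ref{lem:bes} shows that at most $A$ turns are marked.

The code of $v$ is the set of pairs $(i,\lfloor\log_2(s_i/\delta)\rfloor)$ with $i$ marked. It is a subset of $\{g,\dots,h-1\}\times\{-1,\dots,L-1\}$ with at most $A$ elements. The number of codes is therefore at most the asserted bound, and it remains to recover the path from its code.

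At a vertex that is not a fork the path has no choice, and at a marked index it turns right. Let $i$ be an unmarked turn. Define $\theta_i$ as the maximum of $\delta$ and the numbers $2^l\delta$, where $(j,l)$ runs over the pairs in the code with $j>i$. We claim that
\[
i\text{ is a left turn}\quad\Longleftrightarrow\quad s_i\geq\theta_i/2.
\]
Suppose that $i$ is a left turn. By \eqref{eq:basic}, $\delta\leq D_v\leq2s_i$, and $2^l\delta\leq s_j<D_{v_j}\leq2s_i$ for every pair $(j,l)$ with $j>i$. Hence $\theta_i\leq2s_i$.

Suppose that $i$ is an unmarked right turn. If $s_i<\delta/2$, then $s_i<\theta_i/2$. Otherwise some later right turn has threshold greater than $4s_i$. Choose a later right turn $j$ with the largest threshold. It is marked, so $\theta_i>s_j/2>2s_i$. This proves the claim, and the path can be reconstructed step by step from the root.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diam}]
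There are at most $2^h$ vertices of depth $h$, so by H\"older's inequality it is enough to treat $d-1<s<d$. We may assume that $\diam K=1$. Fix an integer $m\geq1$, to be chosen later.

For $\delta\in\{1,1/2,1/4,\dots\}$, let $n_h(\delta)$ be the number of vertices of depth $h$ with $\delta\leq D_v<2\delta$, and put
\[
\Phi(q):=\#\{v\in T(q,\delta):|v|=h,\ D_v\geq\delta\}.
\]
By \eqref{eq:meets}, a vertex $v$ counted in $n_h(\delta)$ is counted in $\Phi(q)$ for every $q\in B_\delta(x_v)$. All these balls lie in a fixed ball $B$ of radius $2$. Therefore
\[
n_h(\delta)\leq\delta^{-d}\int_B\Phi(q)\,\lambda(\mathrm{d}q).
\]
If $T(q,\delta)$ has no fork of depth less than $h-m$, then $\Phi(q)\leq2^m$. Otherwise let $w$ be its fork of least depth, and write $|w|=h-i$ with $i>m$. Then $q\in\Sigma_w(\delta)$. All forks, and all vertices counted in $\Phi(q)$, lie in the subtree rooted at $w$. So $\Phi(q)=0$ unless $D_w\geq\delta$, and by \eqref{eq:basic} all forks have thresholds less than $D_w$. Proposition~\ref{prop:packing} with $L=1+\lfloor\log_2(D_w/\delta)\rfloor$ gives
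\[
\Phi(q)\leq i^A\big(3+\log_2(D_w/\delta)\big)^A.
\]
Summing over the possible $w$ and using \eqref{eq:shell}, we get
\begin{equation}\label{eq:nh}
n_h(\delta)\leq2^{d+m}\delta^{-d}
+d2^d\sum_{m<i\leq h}i^A\sum_{\substack{|w|=h-i\\ D_w\geq\delta}}
\Big(\frac{D_w}{\delta}\Big)^{d-1}\Big(3+\log_2\frac{D_w}{\delta}\Big)^A.
\end{equation}

Multiply \eqref{eq:nh} by $(2\delta)^s$ and sum over dyadic $\delta\geq2^{-h/d}$. Since $s<d$, the first term contributes at most $C2^m2^{h(1-s/d)}$. Since $s>d-1$, for each $w$ we have
\[
\sum_{\text{dyadic }\delta\leq D_w}\delta^s\Big(\frac{D_w}{\delta}\Big)^{d-1}\Big(3+\log_2\frac{D_w}{\delta}\Big)^A\leq CD_w^s.
\]
The vertices not yet accounted for have $D_v<2\cdot2^{-h/d}$ and contribute at most $2^s2^{h(1-s/d)}$. Thus the numbers $z_h:=2^{-h(1-s/d)}\sum_{|v|=h}D_v^s$ satisfy
\[
z_h\leq C_12^m+C_1\sum_{m<i\leq h}i^A\,2^{-i(1-s/d)}z_{h-i},\qquad h\geq0,
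\]
where $C_1=C_1(d,s)$ does not depend on $m$. Choose $m$ so that $C_1\sum_{i>m}i^A2^{-i(1-s/d)}\leq1/2$. By induction, $z_h\leq C_12^{m+1}$ for all $h$.
\end{proof}

Combining \eqref{eq:shell} with the case $s=d-1$ gives the following bound.

\begin{corollary}\label{cor:shells}
For $\delta>0$ and $h\geq0$, the shells $\Sigma_v(\delta)$ of the vertices that have two children and depth less than $h$ have total volume at most
\[
C(d)\big((\diam K)^{d-1}\,\delta\,2^{h/d}+\delta^d2^h\big).
\]
\end{corollary}

\section{Proof of Theorem~\ref{thm:search}}\label{sec:proof-search}

The search radius is infinite at first and shrinks as the search proceeds, so Corollary~\ref{cor:shells} alone is not enough. We measure lengths in units of $\ell:=(k/n)^{1/d}$. Up to logarithmic factors, we show that the radius exceeds $t\ell$ at the start of the backtracking with probability at most $t^{-d}$. We also show that, outside an equally unlikely event, backtracking from radius $t\ell$ costs at most $kt^{d-1/3}$. The gap between the two exponents makes the expected cost of backtracking finite.

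By scaling, assume that $\diam K=1$. Let $\mu$ be the law of $Q$. In this section constants depend only on $d$ and $\|f\|_\infty$. We use the Chernoff bounds for a binomial variable $Z$ with mean $\nu$:
\begin{equation}\label{eq:chernoff}
\P\{Z\leq\nu/2\}\leq e^{-\nu/8},\qquad \P\{Z\geq x\}\leq2^{-x}\quad\text{for }x\geq6\nu.
\end{equation}

Let $h\geq0$ be the largest integer with $(n+1)2^{-h}\geq k+1$. In a balanced tree, $\#\sX_v+1$ is the floor or the ceiling of $(n+1)2^{-|v|}$. Hence all vertices of depth less than $h$ have two children, and
\begin{equation}\label{eq:h}
2^h\leq n/k=\ell^{-d},\qquad k\leq\#\sX_v\leq3k\quad\text{for }|v|=h.
\end{equation}
Fix $t\geq2$ and put
\[
\rho_1:=t^{1/3}\ell,\quad\rho_2:=t^{2/3}\ell,\quad\delta:=t\ell,\quad
J:=\lceil d(d+1)\log_2t\rceil,\quad g:=\max(h-J,0),\quad\Lambda:=J^{2A+1}.
\]
Let $C_2:=\max(1,6\cdot2^d\|f\|_\infty)$. For $q\in K$ we make three definitions.
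\begin{itemize}
\item The point $q$ is \emph{regular} if every vertex $v$ with $|v|<h$ and $q\in\Sigma_v(5\delta)$ satisfies $|v|\geq g$ and $r_v<2^J\ell$.
\item The point $q$ is \emph{uncrowded} if every ball of radius $\rho_1$ centered in $B_{4\delta}(q)$ contains at most $C_2n\rho_1^d$ data points.
\item We let $w(q)$ be the vertex of depth $h$ whose cell contains $q$. The search for $q$ descends directly to $w(q)$, and $\sigma_0(q)$ denotes the value of $\sigma$ when $\Search(w(q))$ returns.
\end{itemize}

\begin{lemma}\label{lem:regular}
With probability at least $1-Ct^{-d}$, the point $Q$ is regular and uncrowded.
\end{lemma}
\begin{proof}
Condition on the tree. By Corollary~\ref{cor:shells} and \eqref{eq:h}, the shells $\Sigma_v(5\delta)$ with $|v|<g$ have total volume at most $C(t2^{-J/d}+t^d2^{-J})\leq Ct^{-d}$.

If $|v|<h$ and $r_v\geq2^J\ell$, then $D_v>2^J\ell\geq\delta$, and so
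\[
\lambda(\Sigma_v(5\delta))\leq C\delta D_v^{d-1}\leq C\delta(2^J\ell)^{-1/2}D_v^{d-1/2}.
\]
By Theorem~\ref{thm:diam} with $s=d-1/2$, these shells have total volume at most
\[
C\delta(2^J\ell)^{-1/2}2^{h/(2d)}\leq Ct2^{-J/2}\leq Ct^{-d}.
\]
Since $f$ is bounded, $Q$ is regular with probability at least $1-Ct^{-d}$.

Now condition on $Q$ instead. By \eqref{eq:net}, each ball in the definition of an uncrowded point lies in one of at most $(9t^{2/3})^d$ fixed balls of radius $2\rho_1$. Since $n\rho_1^d\geq t^{d/3}$, \eqref{eq:chernoff} shows that the condition fails with probability at most $(9t^{2/3})^d2^{-t^{d/3}}\leq Ct^{-d}$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $q$ be regular and $\ell\leq\rho\leq\delta$. Among the vertices $v$ with $g\leq|v|\leq h$ and $D_v\geq\rho$,
\begin{enumerate}
\item[(i)] at most $C\Lambda$ belong to $T(y,\rho)$, for any given $y\in B_{4\delta}(q)$;
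\item[(ii)] at most $C(\delta/\rho)^d\Lambda$ have a cell that meets $B_{4\delta}(q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $v$ is a fork of $T(y,\rho)$ with $|v|<h$, then $q\in\Sigma_v(5\delta)$. Hence $|v|\geq g$ and $r_v<2^J\rho$. Apply Proposition~\ref{prop:packing} with $L=J$ at each of the at most $J+1$ depths to get (i). For (ii), cover $B_{4\delta}(q)$ by at most $(9\delta/\rho)^d$ balls $B_\rho(y)$ with $y\in B_{4\delta}(q)$, and use \eqref{eq:meets}.
\end{proof}

The tree may depend on the data in an arbitrary way. For this reason the next proof bounds the mass of all possible cells simultaneously.

\begin{lemma}\label{lem:radius}
We have $\P\{Q\text{ is regular and }\sigma_0(Q)>\delta\}\leq Ct^{-d}J^2\Lambda$.
\end{lemma}
\begin{proof}
Call $q\in K$ \emph{bad} if it is regular and $\sigma_0(q)>\delta$. By Proposition~\ref{prop:correct} and \eqref{eq:h}, a bad point satisfies
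\begin{equation}\label{eq:bad}
D_{w(q)}>\delta\qquad\text{and}\qquad\#\big(\sX\cap I_{w(q)}\cap B_\delta(q)\big)<k.
\end{equation}
In particular, we may assume that $\delta<1$. Cover $K$ by at most $C\delta^{-d}$ deterministic balls of radius $\delta/2$, and fix one of them, $G$.

Put $R:=2^J\ell$. Let $\mathcal F$ be the family of sets $G\cap E_1\cap\dots\cap E_j$ with $0\leq j\leq J$, where each $E_i$ is a closed ball or the complement of one, the radius is less than $R$, and the bounding sphere meets $G$. We claim that, with probability at least $1-e^{-J^2}$,
\begin{equation}\label{eq:uniform}
\mu(F)\leq CJ^2\ell^d\quad\text{for every }F\in\mathcal F\text{ that contains fewer than $k$ data points.}
\end{equation}

To prove this, let $\eta:=2^{-dJ}\ell$. The centers of the balls in question lie in a fixed ball of radius $2R$. Cover it by at most $(1+4R/\eta)^d$ balls of radius $\eta$, and let $Y$ be the set of their centers. Given $B_r(x)$, pick $y\in Y$ with $\|x-y\|\leq\eta$. There are integer multiples $r',r''$ of $\eta$ such that
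\[
B_{r-3\eta}(x)\subset B_{r'}(y)\subset B_r(x)\subset B_{r''}(y)\subset B_{r+3\eta}(x),
\]
where balls of negative radius are empty. So each $E_i$ contains a set $E_i'$ from a fixed list of at most $C(R/\eta)^{d+1}$ sets, with
\[
\mu(E_i\setminus E_i')\leq C\eta R^{d-1}=C2^{-J}\ell^d.
\]
As $R/\eta=2^{(d+1)J}$, there is a deterministic family $\mathcal F'$ of at most $e^{C_3J^2}$ sets such that every $F\in\mathcal F$ contains some $F'\in\mathcal F'$ with $\mu(F\setminus F')\leq C\ell^d$. By \eqref{eq:chernoff} and a union bound, with probability at least $1-e^{-J^2}$ every $F'\in\mathcal F'$ with $n\mu(F')\geq2k+8(C_3+1)J^2$ contains at least $k$ data points. Since $\ell^d=k/n$, this proves \eqref{eq:uniform}.

Suppose that \eqref{eq:uniform} holds and that $q\in G$ is bad. Consider the ancestors $v$ of $w(q)$. If the sphere of $v$ misses $G$, then the connected set $G$ lies on the same side of it as $q$. If the sphere meets $G$, then $q\in\Sigma_v(\delta)$, so $|v|\geq g$ and $r_v<R$ by regularity. Hence $I_{w(q)}\cap G=K\cap F$ for some $F\in\mathcal F$. Because $G\subset B_\delta(q)$, it follows from \eqref{eq:bad} and \eqref{eq:uniform} that $\mu(I_{w(q)}\cap G)\leq CJ^2\ell^d$.

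By \eqref{eq:bad} and Lemma~\ref{lem:count}(ii), applied with $\rho=\delta$ at any one bad point of $G$, at most $C\Lambda$ vertices occur as $w(q)$ for bad $q\in G$. So the bad points of $G$ have $\mu$-measure at most $C\Lambda J^2\ell^d$. If \eqref{eq:uniform} fails, we use $\mu(G)\leq C\delta^d$. Taking expectations and summing over $G$, we obtain
\[
\P\{Q\text{ is bad}\}\leq C\delta^{-d}\big(\Lambda J^2\ell^d+e^{-J^2}\delta^d\big)\leq Ct^{-d}J^2\Lambda.\qedhere
\]
\end{proof}

We also need an elementary volume estimate.

\begin{lemma}\label{lem:slice}
For $x,q\in\R^d$, $\rho>0$ and $a\leq b$,
\[
\lambda\{y\in B_\rho(x):a\leq\|y-q\|\leq b\}\leq d3^d\rho^{d-1}(b-a).
\]
\end{lemma}
\begin{proof}
Take $q=0$ and put $u:=\|x\|$. Let $V$ be the cone generated by $B_\rho(x)$, so that $\lambda(V\cap B_r)=\gamma r^d$ for some $\gamma>0$ and all $r\geq 0$. A point of $V$ with norm in $[u-\rho,u+\rho]$ is within $2\rho$ of a point of $B_\rho(x)$ on the same ray. Therefore
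\[
\gamma\rho(u+\rho)^{d-1}\leq\gamma\big((u+\rho)^d-\max(u-\rho,0)^d\big)\leq(3\rho)^d.
\]
The set in the statement lies in $V\cap B_{u+\rho}$, so its volume is at most $\gamma d(u+\rho)^{d-1}(b-a)$.
\end{proof}

A ball of radius $\delta$ may contain about $kt^d$ data points. The next proposition shows that the search visits far fewer. The reason is that it can explore a small cell thoroughly only if $\sigma$ decreases appreciably while it does so, and the total decrease is limited.

\begin{proposition}\label{prop:cost}
If $q\in K$ is regular and uncrowded and $\sigma_0(q)\leq\delta$, then the search for $q$ costs at most $h+Ckt^{d-1/3}J\Lambda$.
\end{proposition}
\begin{proof}
Let $\mathcal V$ be the set of branching vertices of depth less than $h$. Every test at a depth less than $h$ takes place after $\Search(w(q))$ has returned, and thus with $\sigma\leq\delta$. Consequently, all visited vertices of depth at most $h$ lie in $T(q,\delta)$, and
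\begin{equation}\label{eq:test}
\big|\|q-x_v\|-r_v\big|\leq\sigma_v\leq\delta,\qquad v\in\mathcal V.
\end{equation}
By regularity, the vertices of $\mathcal V$ have depth at least $g$. So exactly one vertex is visited at each depth up to $g$, and at most $\#\mathcal V+1$ at each depth up to $h$. By \eqref{eq:h}, the cost is at most $h+J\,\#\mathcal V+3k(\#\mathcal V+1)$. It suffices to prove that
\begin{equation}\label{eq:goal}
\#\mathcal V\leq Ct^{d-1/3}\Lambda.
\end{equation}

By Lemma~\ref{lem:count}(i), at most $C\Lambda$ vertices of $\mathcal V$ have $D_v\geq\delta$. The others satisfy $x_v\in B_{2\delta}(q)$, by \eqref{eq:basic} and \eqref{eq:test}. By Lemma~\ref{lem:count}(ii), at most $Ct^{2d/3}\Lambda$ of these have $D_v\geq\rho_1$. Both numbers are within the bound \eqref{eq:goal}. It remains to count
\[
S:=\{v\in\mathcal V:D_v<\rho_1\}.
\]

Let $v\in S$. From \eqref{eq:test} we get $\sigma_v\geq\|q-x_v\|-\rho_1$. The subtree of the near child of $v$ contains at least $k$ points, all within $\rho_1$ of $x_v$, so Proposition~\ref{prop:correct} gives $\sigma_v\leq\|q-x_v\|+\rho_1$. Thus
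\begin{equation}\label{eq:near-sphere}
\big|\|x-q\|-\sigma_v\big|\leq2\rho_1,\qquad x\in\sX_v,\ v\in S.
\end{equation}

For $v\in S$, let $b(v)$ be the first vertex $b$ on the path from the root to $v$ with $D_b<\rho_2$. Put $\mathcal B:=\{b(v):v\in S\}$. All vertices of $\mathcal B$ are visited, and none is an ancestor of another. Hence at most one of them has depth at most $g$. Each of the others has a parent whose depth is in $[g,h]$ and whose cell has diameter at least $\rho_2$ and meets $B_{2\delta}(q)$. By Lemma~\ref{lem:count}(ii),
\begin{equation}\label{eq:blocks}
\#\mathcal B\leq Ct^{d/3}\Lambda.
\end{equation}
For $b\in\mathcal B$, let $[\alpha_b,\beta_b]\subset[0,\delta]$ be the smallest interval containing $\sigma_v$ for all $v\in S$ with $b(v)=b$. The calls $\Search(b)$, $b\in\mathcal B$, occupy disjoint intervals of time, and $\sigma$ never increases. Therefore
\begin{equation}\label{eq:telescope}
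\sum_{b\in\mathcal B}(\beta_b-\alpha_b)\leq\delta.
\end{equation}

By \eqref{eq:near-sphere}, if $b(v)=b$, then $\sX_v$ is contained in
\[
W_b:=\{x\in B_{\rho_2}(x_b):\alpha_b-2\rho_1\leq\|x-q\|\leq\beta_b+2\rho_1\}\subset B_{3\delta}(q).
\]
Take a maximal subset of $W_b$ with mutual distances greater than $\rho_1$. The balls of radius $\rho_1/2$ around its points are disjoint. They lie in $B_{2\rho_2}(x_b)$, at distances from $q$ between $\alpha_b-3\rho_1$ and $\beta_b+3\rho_1$. By Lemma~\ref{lem:slice}, there are at most $C\rho_1^{-d}\rho_2^{d-1}(\beta_b-\alpha_b+\rho_1)$ of them. The concentric balls of radius $\rho_1$ cover $W_b$, and $q$ is uncrowded, so
\[
\#(\sX\cap W_b)\leq Cn\rho_2^{d-1}(\beta_b-\alpha_b+\rho_1).
\]
Sum over $b$ and use \eqref{eq:blocks} and \eqref{eq:telescope}:
\[
\#\bigcup_{v\in S}\sX_v\leq Cn\rho_2^{d-1}\big(\delta+\rho_1t^{d/3}\Lambda\big)
=Ck\big(t^{(2d+1)/3}+t^{d-1/3}\Lambda\big)\leq Ckt^{d-1/3}\Lambda.
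\]
The last step uses $d\geq2$.

Finally, a subtree rooted at depth $h-i$ has $2^i-1$ vertices of depth less than $h$ and at least $2^ik$ points. Applying this to the vertices of $S$ that have no ancestor in $S$, we find that $k\,\#S\leq\#\bigcup_{v\in S}\sX_v$. This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:search}]
Recall that $h\leq\log_2n$, and that $J$ and $\Lambda$ are bounded by powers of $\log t$, up to constant factors. Lemmas~\ref{lem:regular} and~\ref{lem:radius} and Proposition~\ref{prop:cost} give, for all $t\geq2$,
\[
\P\{N_{n,k}>\log_2n+C_4kt^{d-1/4}\}\leq Ct^{-d}J^2\Lambda\leq Ct^{-d+1/(16d)}.
\]
Since $(d-\frac14)(1+\frac1{4d})=d-\frac1{16d}$, this is \eqref{eq:tail} for $y\geq C_42^{d-1/4}$. Smaller $y$ are covered by increasing $C$. Integrating \eqref{eq:tail} yields the upper bound on $\E N_{n,k}$. For the lower bound, the search visits at least $k$ vertices, and its first descent crosses the $\lfloor\log_2(n+1)\rfloor$ complete levels of the tree.
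\end{proof}

\section{The median recursion}\label{sec:recursion}

We now prove a counterpart of the main theorem of~\cite{DMM}, with median thresholds in place of exponential ones and a random branch in place of the leftmost one. Let $X_0=K$ be a convex body with $\lambda(K)=1$. Given $X_h$, choose $u_h$ uniformly in $X_h$ and put $Y_h:=2^{1/d}(X_h-u_h)$. Let $R_h$ be the least radius with $\lambda(Y_h\cap B_{R_h})=1$, and set
\[
X_{h+1}:=Y_h\cap B_{R_h}\qquad\text{or}\qquad X_{h+1}:=Y_h\setminus B_{R_h},
\]
according to an independent fair coin. We regard these sets as elements of $L^1(\R^d)$, so null sets are ignored.

\begin{theorem}\label{thm:ergodic}
Let $d\geq1$. The Markov chain $(X_h)$ visits $B_1$ infinitely often, and its return time to $B_1$ has finite mean. The law of $X_h$ converges in total variation to the law of a random set $X_\infty$, which does not depend on $K$. This set is almost surely a finite intersection of balls and complements of balls, and $\E(\diam X_\infty)^s<\infty$ for all $0\leq s<d$.
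\end{theorem}
\begin{proof}
Build an infinite tree in which $x_v$ is uniform in $I_v$ and $r_v$ is the least radius that bisects the volume of $I_v$. Its finite truncations are almost surely vp trees. Let $Q$ be uniform in $K$ and independent of the tree. The successive cells containing $Q$, translated and scaled by $2^{h/d}$, form a copy of $(X_h)$. Theorem~\ref{thm:diam} therefore gives
\begin{equation}\label{eq:moment}
\sup_h\E(\diam X_h)^s<\infty,\qquad 0\leq s<d.
\end{equation}
Let $0<\eps\leq1$ and $\delta:=\eps2^{-h/d}$. The cell of depth $h$ contains $B_\delta(Q)$ unless $Q$ is within $\delta$ of the boundary of $K$ or lies in a shell $\Sigma_v(\delta)$ with $|v|<h$. By the convexity of $K$ and Corollary~\ref{cor:shells},
\begin{equation}\label{eq:fat}
\P\{X_h\text{ contains a ball of radius }\eps\}\geq1-C(K)\eps,\qquad h\geq0.
\end{equation}

Consider a state containing a ball $B_\eps(y)$, and follow its subdivision without rescaling. Take any $m$ with $a:=2^{-m/d}\leq\eps/2$, and put $\eta:=a(2^{1/d}-1)/2$. Suppose that the next $m$ centers fall in $B_\eta(y)$ and that the inner part is chosen each time. The $j$th ball contains a set of volume $2^{-j}$, so for $j<m$ its radius is at least $2^{1/d}a=a+2\eta$. Hence all cells before the last step contain $B_{a+\eta}(y)$. The ball of radius $a$ about the last center then lies in the current cell and has volume $2^{-m}$, so it is the next cell. Thus the chain is at $B_1$ after exactly $m$ steps with probability at least $(\eta^d/2)^m$.

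By \eqref{eq:fat}, with probability at least $1-C(K)\eps$ infinitely many $X_h$ contain a ball of radius $\eps$. On this event the chain visits $B_1$ almost surely, by L\'evy's zero--one law. Letting $\eps\to0$ shows that $B_1$ is reached with probability one.

Now start the chain at $B_1$, and let $\kappa$ be its return time. The two preceding estimates give $\liminf_h\P_{B_1}\{X_h=B_1\}>0$. So $\kappa$ is finite, aperiodic and integrable. By the renewal theorem, $\P\{X_h=B_1\}\to1/\E\kappa$ for every initial body $K$. Decomposing at the last visit to $B_1$ and using dominated convergence, we find that the law of $X_h$ converges in total variation to
\[
\frac1{\E\kappa}\sum_{j\geq0}\P_{B_1}\{X_j\in\cdot\,,\ \kappa>j\}.
\]
This formula gives the stated form of $X_\infty$, and the moment bound follows from \eqref{eq:moment}.
\end{proof}

\section{Arbitrary data sets}\label{sec:worst}

Proposition~\ref{prop:packing} also gives guarantees that involve no probability. The \emph{spread} of a finite set is its diameter divided by the smallest distance between two of its points. For $0<\eps\leq1$, the \emph{approximate search} is the search with $k=1$ in which $\sigma$ is replaced by $\sigma/(1+\eps)$ in the test. Every point it skips is farther than $\sigma/(1+\eps)$ from $q$. So its answer is within a factor $1+\eps$ of the least distance.

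\begin{theorem}\label{thm:worst}
Let $d\geq1$, and let $T$ be any vp tree of height $H$ of a set $\sX\subset\R^d$ with $n\geq2$ points and spread $\Delta$. Put $\Gamma:=H+\log_2\Delta$. There is a constant $C=C(d)$ for which the following hold.
\begin{enumerate}
\item For every query $q\in\R^d$, the approximate search costs at most $C\eps^{-d}\,\Gamma^{2A+4}$.
\item For $2\leq k\leq n$, the $n$ exact searches for the $k$ nearest neighbors of the points of $\sX$ (each point counting as its own neighbor) together cost at most $Cnk\,\Gamma^{2A+4}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Scale the smallest distance to $1$ and take $K=\sX$. Then every vertex with a child has $1\leq D_v\leq\Delta$. Proposition~\ref{prop:packing} with $g=0$ and $L=1+\lfloor\log_2\Delta\rfloor$, summed over all depths, gives
\begin{equation}\label{eq:M}
\#\{v\in T(y,\rho):D_v\geq\rho\}\leq M:=C\Gamma^{2A+1},\qquad y\in\R^d,\ \rho\geq1.
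\end{equation}
The same bound holds for the subtree rooted at any vertex $w$, regarded as a vp tree in $I_w$. We also use the fact that a binary tree of height at most $H$, in which $F$ vertices have two children, has at most $(H+1)(F+1)$ vertices.

\emph{Part 1.} At a branching vertex, $\sigma_v\leq\|q-x_v\|\leq r_v+\sigma_v/(1+\eps)$, so $D_v>r_v\geq\eps\sigma_v/2$. Group the branching vertices by the least $\delta\in\{1,2,4,\dots\}$ with $\sigma_v\leq\delta$. All values $\sigma_v$ are distances from $q$ to points of $\sX$, so they lie in an interval of length $\Delta$. Hence there are at most $C\Gamma$ nonempty groups.

Fix one group. Its vertices satisfy $D_v\geq\rho:=\max(1,\eps\delta/4)$. Those with $D_v<\delta$ have $x_v\in B_{2\delta}(q)$. Covering this ball by at most $(17/\eps)^d$ balls of radius $\rho$, we see from \eqref{eq:meets} and \eqref{eq:M} that there are at most $C\eps^{-d}M$ of them.

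To count those with $D_v\geq\delta$, let $u$ be the vertex whose visit first makes $\sigma\leq\delta$. A vertex tested after that moment either lies on the path from the root to $u$, or lies in one of the at most $H+2$ subtrees that hang off this path and are entered later. Inside these subtrees all tests use $\sigma\leq\delta$, so \eqref{eq:M} applies to each with $y=q$ and $\rho=\delta$. This gives at most $H+1+(H+2)M$ vertices. In total there are at most $C\eps^{-d}\Gamma^2M$ branching vertices, which proves Part~1.

\emph{Part 2.} For $q\in\sX$, let $w(q)$ now be the deepest vertex $w$ with $q\in I_w$ and $\#\sX_w\geq k$, and put $\delta(q):=D_{w(q)}\geq1$. The search descends directly to $w(q)$. The whole subtree rooted at $w(q)$ lies in $T(q,\delta(q))$, and $\sigma\leq\delta(q)$ once $\Search(w(q))$ has returned. So every visited vertex lies in $T(q,\delta(q))$. A fork $v$ of this tree has $D_v\geq\delta(q)$ or $x_v\in B_{2\delta(q)}(q)$. The search for $q$ therefore costs at most
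\begin{equation}\label{eq:one-query}
(H+1)\big(1+M+\#(\sX\cap B_{2\delta(q)}(q))\big).
\end{equation}

Fix $x\in\sX$ and count the points $q$ with $\|q-x\|\leq2\delta(q)$. If $2^j\leq\delta(q)<2^{j+1}$, then the cell of $w(q)$ meets $B_{2^{j+2}}(x)$. By \eqref{eq:net}, \eqref{eq:meets} and \eqref{eq:M}, there are at most $9^dM$ possibilities for $w(q)$ for each $j$, and at most $C\Gamma M$ in all. If $w(q)=w$, then $q$ is carried by $w$ or by an ancestor of $w$, or it lies in the subtree of a child of $w$ that has fewer than $k$ points. So each $w$ arises from at most $H+2k$ points $q$. Summing \eqref{eq:one-query} over $q$ gives a total of at most $Cn(H+1)(H+2k)\Gamma M\leq Cnk\Gamma^{2A+4}$.
\end{proof}

For trees of logarithmic height and data of polynomial spread, $\Gamma=O(\log n)$. The dependence on the spread cannot be removed. Take a unit vector $e$, arrange the points $3^ie$, $1\leq i\leq n$, in a balanced binary search tree ordered by $i$, and put $r_v:=\|x_v\|$. This is a balanced vp tree in which every sphere passes through the origin. For $q=0$ even the approximate search visits all $n$ vertices.

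The constants produced by our proofs grow very quickly with $d$, because $A$ is exponential in $d$ and appears as an exponent. This may be the price of allowing arbitrary vantage points.

\begin{Problem}
Suppose that the data are uniform in a Euclidean ball and that each vantage point is chosen uniformly among the points of its subtree. Is $\E N_{n,k}\leq\log_2n+2^{O(d)}k$?
\end{Problem}

\end{document}
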